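\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Double exponential merging of Euler patches]
{Double exponential merging of 2d Euler patches: an explicit example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Denisov's theorem that two centrally symmetric
Euler patches, driven by a regular strain, can merge at a double
exponential rate for all time. The patches are given by an explicit
formula, and the distance between them is comparable to $\exp(-e^t)$,
which is the endpoint rate.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Consider the 2d Euler equation for the vorticity $\theta$ in the presence
of an external incompressible strain $S$:
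\begin{equation}\label{euler}
\dot\theta=\nabla\theta\cdot(u+S),\quad
u=\pi\nabla^\perp\Delta^{-1}\theta,\quad
z=(x,y)\in\mathbb{R}^2\sim\mathbb{C},\quad
\nabla^\perp=(-\partial_y,\partial_x).
\end{equation}
The normalization is that of \cite{den}, so the particles move with
velocity $-(u+S)$. A patch is a solution which is the characteristic
function of a bounded set. For $S=0$, patches exist globally and are unique
\cite{yud}, and a smooth boundary stays smooth \cite{chem,bc}. Two disjoint
patches cannot approach each other faster than a double exponential.
Denisov \cite{den} proved that this rate is attained, for all time, with
the help of a strain which by itself could produce only exponential
merging. The purpose of this note is to give a simple proof of his theorem.

We write $\Omega^-=\{-z:z\in\Omega\}$, $B_r=\{|z|<r\}$, and
$\mu(h)=h(1+|\log h|)$. The constants in $\lesssim$, $\sim$, and $O(\cdot)$
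never depend on $z$ or $t$. A field $F$ is called \emph{log-Lipschitz} if
\[
|F(z_1,t)-F(z_2,t)|\lesssim\mu(|z_1-z_2|),\qquad
z_1,z_2\in\mathbb{C},\quad t\ge0 .
\]

\begin{theorem}\label{main}
There are bounded simply connected domains $\Omega(t)$, $t\ge0$, with
$C^\infty$ boundaries, and a continuous, odd, incompressible strain
$S(z,t)$ supported in a ball independent of $t$, such that
$\theta=\chi_{\Omega(t)}+\chi_{\Omega^-(t)}$ solves \eqref{euler} and
\begin{equation}\label{rate}
\dist(\Omega(t),0)\sim\dist(\Omega(t),\Omega^-(t))\sim\exp(-e^t),
\qquad t\ge0 .
\end{equation}
The strain is log-Lipschitz and satisfies
\begin{equation}\label{lin}
\sup_{t\ge0,\,z\ne0}\frac{|S(z,t)|}{|z|}<\infty .
\end{equation}
\end{theorem}

{\bf Remark 1.} By \eqref{rate}, the initial distance is of order one, and
the distance at time $t$ is $\lesssim\exp(-e^{\delta t})$ for every
$\delta\in(0,1)$. Thus Theorem \ref{main} contains
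\cite[Theorem 1.1]{den}, with one example serving for all $\delta$, and
adds the case $\delta=1$. No larger $\delta$ is possible, because of the
lower bound $\exp(-Ce^t)$ in \cite[Corollary 1.2]{den}. We do not address
the question, raised there, of whether $S$ can be made smooth.
\smallskip

{\bf Remark 2.} The proof uses one standard fact: if $\theta$ is bounded
in $L^1\cap L^\infty$ uniformly in $t$, then $u$ is bounded,
divergence-free, and log-Lipschitz (see \cite[Lemma 8.1]{bm}). As in
\cite[Remark 2 after Theorem 1.1]{den}, the usual uniqueness argument (see
\cite[Section 2.3]{mp}) applies to \eqref{euler} when $S$ is bounded,
incompressible, and log-Lipschitz. So the solution we exhibit is
\emph{the} evolution of $\Omega(0)\cup\Omega^-(0)$ under the strain $S$.
\bigskip

The mechanism behind the theorem is the hyperbolic flow of the
Bahouri--Chemin cross \cite{bach}. In domains with a boundary, it gives
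double exponential growth without any strain. This was shown by Kiselev and
\v Sver\'ak \cite{ks} for the gradient of a smooth vorticity and by Kiselev
and Li \cite{kl} for the curvature of a patch; see also Zlato\v s \cite{zl}
for the merging of level sets along a curve. On the whole plane, Chen and
Zhang \cite{cz} recently obtained double exponential gradient growth for a
smooth solution with non-integrable vorticity. These results concern other
settings and do not contain Theorem \ref{main}.

We keep Denisov's general plan, which is to prescribe the motion of the
patches and let $S$ be the discrepancy. In \cite{den}, the contour is
obtained by feeding a curve into the flow of the cross. Its shape is then
found by an asymptotic analysis of the trajectories in three sectors, and
the flow is closed up by gluing seven zones. The appendix of \cite{den}
proposes a shorter route, through an explicit self-similar contour, but
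does not construct the corresponding incompressible strain. That appendix
is the closest precedent for what we do.

The idea of our proof is to let a right angle slide along one of its own
sides, much as the vorticity front slides along the wall in \cite{ks,kl}.
If the patches fill the sectors $|y|>|x|$ near the origin, the particle
velocity is $-(y,x)\log(1/|z|)+O(|z|)$. Under the leading term, the point
$(\epsilon,\epsilon)$ moves according to
$\dot\epsilon=-\epsilon\log(1/\epsilon)$, so we put the vertex there. One
side of the angle then stays on the invariant line $y=x$. On the other side,
the normal velocity is wrong by a multiple of
$\epsilon\log(|z|/\epsilon)\le|z|$, which is an error allowed by
\eqref{lin}. To have a smooth boundary, we round the vertex at the scale
$\epsilon^2$ by a shear. Translations and shears preserve area, so no
gluing is needed, and no trajectory has to be computed.

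In Section 2 we define the patches and find the velocity they generate.
In Section 3 we write down a field that transports them. In Section 4 we
cut off the discrepancy and prove the theorem.

\section{Velocity field generated by the sliding corner}

Put
\[
\epsilon=\exp(-e^t),\qquad \lambda=e^t=\log(1/\epsilon),\qquad
\text{so that}\quad \dot\epsilon=-\lambda\epsilon,\quad
\epsilon\le\lambda\epsilon\le1/e .
\]
Fix a bounded convex domain $D$ with $C^\infty$ boundary such that
$(-2,2)\times(0,1)\subset D\subset\{y>0\}$, for example a rectangle with
rounded corners. Define
\begin{equation}\label{patch}
\Omega(t)=\Phi_t(D),\qquad
\Phi_t(p,q)=\Bigl(p+\epsilon,\ q+\epsilon+\sqrt{p^2+\epsilon^4}\Bigr).
\end{equation}
Each $\Phi_t$ is a smooth area-preserving diffeomorphism of the plane.
Hence the domains $\Omega(t)$ are smooth, simply connected, and of area
$|D|$. Their closures lie in a fixed ball $B_R$. With
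$g(x,t)=\epsilon+\sqrt{(x-\epsilon)^2+\epsilon^4}$, the choice of $D$ gives
\begin{equation}\label{graph}
\Omega(t)\subset\{y>g\},\qquad \Omega(t)\cap B_1=\{y>g\}\cap B_1,\qquad
\max(|x|,\epsilon)\le g\le|x|+3\epsilon .
\end{equation}
Since $\Omega(t)\subset\{y>\epsilon\}$ and
$(0,g(0,t))=\Phi_t(-\epsilon,0)\in\partial\Omega(t)$, we get
\begin{equation}\label{dist}
2\epsilon\le\dist(\Omega(t),\Omega^-(t))\le2\dist(\Omega(t),0)\le6\epsilon .
\end{equation}

Next, fix $\ell\in C^\infty(0,\infty)$ with $\ell(r)=\log(1/r)$ for
$r\le1/2$ and $\ell(r)=0$ for $r\ge1$, and set
\[
\rho=\sqrt{|z|^2+\epsilon^2},\qquad L=\ell(\rho).
\]
Then $L=0$ outside $B_1$. Also $|\nabla\rho|\le1$ and
$|\nabla^2\rho|\lesssim\rho^{-1}$, so
\begin{equation}\label{L}
|L|\lesssim1+\log^+(1/\rho),\qquad |\nabla L|\lesssim\rho^{-1},\qquad
|\nabla^2L|\lesssim\rho^{-2}.
\end{equation}

From now on, $u$ is the velocity generated by
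$\theta=\chi_{\Omega(t)}+\chi_{\Omega^-(t)}$. It is odd and continuous in
$(z,t)$, and by Remark 2 it is bounded and log-Lipschitz. The following
expansion is of a familiar type; compare \cite[Lemma 1.2]{den} and the key
lemma of \cite{ks}.

\begin{lemma}\label{lem-u}
For all $z$ and $t\ge0$, we have $u=(y,x)L+O(\rho)$.
\end{lemma}

\begin{proof}
Both $u$ and $(y,x)L$ are bounded, so we may assume that $\rho<1/2$. In
complex notation, with $d\xi$ the area measure, the Biot--Savart law reads
\[
\overline{u(z)}=\frac i2\int_{\Omega(t)}
\Bigl(\frac1{\xi-z}-\frac1{\xi+z}\Bigr)d\xi .
\]
The disc $|\xi|\le2\rho$ contributes $O(\rho)$. Outside this disc, the
integrand is $2z\xi^{-2}+O(\rho^3|\xi|^{-4})$, and the error integrates to
$O(\rho)$. The region $|\xi|\ge1$ contributes $O(|z|)$ to the main term,
as $|\Omega(t)|=|D|$. Therefore
\[
\overline{u(z)}=iz\int_{\Omega(t)\cap A}\frac{d\xi}{\xi^2}+O(\rho),
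\qquad A=\{2\rho<|\xi|<1\}.
\]
By \eqref{graph}, inside $A$ the patch differs from the sector
$K=\{\xi_2>|\xi_1|\}$ by a subset of the strip
$|\xi_1|<\xi_2\le|\xi_1|+3\epsilon$. Replacing $\Omega(t)$ by $K$ thus
changes the last integral by at most
\[
3\epsilon\int_{\mathbb{R}}\frac{d\xi_1}{\max(\xi_1^2,\rho^2)}
=\frac{12\epsilon}{\rho}\le12 .
\]
Finally,
\[
\int_{K\cap A}\frac{d\xi}{\xi^2}
=\int_{2\rho}^1\frac{dr}r\int_{\pi/4}^{3\pi/4}e^{-2i\alpha}d\alpha
=-L+\log2 .
\]
Hence $u=i\bar zL+O(\rho)$, and $i\bar z=y+ix$.
\end{proof}

\section{The flow that transports the patch}

The velocity of the motion \eqref{patch} is
\[
V_1=(\partial_t\Phi_t)\circ\Phi_t^{-1}=-\lambda\epsilon\,(1,1)-(0,s),
\qquad s(x,t)=\frac{2\lambda\epsilon^4}{\sqrt{(x-\epsilon)^2+\epsilon^4}} .
\]
We are free to add any field tangent to $\partial\Omega(t)$, and we take
\[
V=V_1+V_2,\qquad V_2=\nabla^\perp(HL),\qquad
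H=\tfrac12\bigl((y-\epsilon)^2-(x-\epsilon)^2-\epsilon^4\bigr).
\]

\begin{lemma}\label{lem-V}
The field $V$ is smooth, bounded, and divergence-free. Moreover,
\begin{itemize}
\item[(a)] its flow carries $\Omega(0)$ onto $\Omega(t)$;
\item[(b)] $V=-(y,x)L+O(\rho)$ for all $z$ and $t\ge0$;
\item[(c)] $V$ is log-Lipschitz.
\end{itemize}
\end{lemma}

\begin{proof}
Directly from the formulas,
\begin{equation}\label{sH}
0\le s\le2\lambda\epsilon^2\le\epsilon,\qquad |\partial_xs|\le2\lambda,
\qquad |H|\lesssim\rho^2,\qquad |\nabla H|\lesssim\rho,\qquad
|\nabla^2H|\lesssim1 .
\end{equation}
The first assertion follows from \eqref{L}, \eqref{sH}, and the fact that
$V_2=0$ for $\rho\ge1$.

(a) The function $HL$ vanishes on $\partial\Omega(t)$. Indeed, inside
$B_1$ the boundary lies on the graph $y=g$, where $H=0$, and outside $B_1$
we have $L=0$. So $V_2$ is tangent to $\partial\Omega(t)$. If
$\dot z=V(z,t)$, then $w=\Phi_t^{-1}(z)$ solves
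\[
\dot w=\bigl(\nabla\Phi_t(w)\bigr)^{-1}V_2(\Phi_t(w),t).
\]
This field is smooth and tangent to $\partial D$, so its flow maps $D$
onto itself.

(b) We have $\nabla^\perp H=-(y,x)+\epsilon(1,1)$, while $s$ and
$H\nabla^\perp L$ are $O(\rho)$. Thus
\[
V=-(y,x)L-\epsilon(\lambda-L)\,(1,1)+O(\rho).
\]
If $\rho\le1/2$, then
$0\le\epsilon(\lambda-L)=\epsilon\log(\rho/\epsilon)\le\rho$. If
$\rho>1/2$, then $\epsilon(\lambda-L)=O(1)=O(\rho)$.

(c) Let $h=|z_1-z_2|$. By \eqref{sH},
\[
|V_1(z_1,t)-V_1(z_2,t)|\le\min(\epsilon,2\lambda h)\le2\mu(h),
\]
because either $\epsilon\le h$ or $\lambda<\log(1/h)$. By \eqref{L} and
\eqref{sH}, $|\nabla V_2|\lesssim1+\log^+(1/|z|)$. Integration along the
segment $[z_1,z_2]$ gives
\[
|V_2(z_1,t)-V_2(z_2,t)|\lesssim h+\int_0^h\log^+(1/r)\,dr\lesssim\mu(h).
\qedhere
\]
\end{proof}

\section{Construction of the strain and proof of the main theorem}

The logarithmic terms in Lemmas \ref{lem-u} and \ref{lem-V} cancel. Hence
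the discrepancy
\[
W=-(u+V)
\]
is divergence-free, log-Lipschitz, and satisfies $|W|\lesssim\rho$. It
remains to make it odd, compactly supported, and $O(|z|)$, without changing
it on $\Omega(t)$. One cut-off of its stream function does all three.

\begin{proof}[Proof of Theorem \ref{main}]
Write $W=\nabla^\perp\psi$, where $\psi(\cdot,t)\in C^1$ and
$\psi(0,t)=0$. Integrating along rays, we get
\begin{equation}\label{psi}
|\nabla\psi|\lesssim\rho,\qquad|\psi|\lesssim\rho^2 .
\end{equation}
Fix a smooth function $\sigma$ equal to $0$ on $(-\infty,1/4]$ and to $1$
on $[1/2,\infty)$. Fix also $\kappa\in C_c^\infty(\mathbb{R}^2)$ equal to
$1$ on $B_R$, and put
\[
\zeta(z,t)=\sigma(y/\rho)\,\kappa(z).
\]
Since $\rho$ is bounded on the support of $\kappa$, we have
$|\nabla^k\zeta|\lesssim\rho^{-k}$ for $k=0,1,2$. On the support of
$\zeta$, we have $y\ge\rho/4$, so $y>0$ and $\rho\le4|z|$ there. On
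$\overline{\Omega(t)}$, \eqref{graph} gives $y/\rho\ge1/\sqrt3>1/2$, so
$\zeta=1$ near this set. Define
\[
S_+=\nabla^\perp(\zeta\psi)=\zeta W+\psi\nabla^\perp\zeta,\qquad
S(z,t)=S_+(z,t)-S_+(-z,t).
\]
The field $S$ is continuous, odd, divergence-free, and supported in a fixed
ball. On the support of $\zeta$ we have $|S_+|\lesssim\rho\le4|z|$, which
proves \eqref{lin}.

We check that $S_+$, and hence $S$, is log-Lipschitz. By \eqref{psi}, the
term $\psi\nabla^\perp\zeta$ has a bounded gradient. For the other term,
let the subscript $j$ denote the value at $z_j$. Then
\[
|\zeta_1W_1-\zeta_2W_2|\lesssim|W_1-W_2|+\rho_1|\zeta_1-\zeta_2|,\qquad
\rho_1(\zeta_1-\zeta_2)=(\rho_1\zeta_1-\rho_2\zeta_2)+\zeta_2(\rho_2-\rho_1).
\]
The last expression is $O(|z_1-z_2|)$ because $\rho\zeta$ and $\rho$ have
bounded gradients. As $W$ is log-Lipschitz, so is $\zeta W$.

Finally, for $z\in\overline{\Omega(t)}$ we have $S_+(z,t)=W(z,t)$ and
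$S_+(-z,t)=0$. Therefore
\[
-(u+S)=V\qquad\text{on }\overline{\Omega(t)} .
\]
By Lemma \ref{lem-V}(a), the trajectories of $V$ that start in $\Omega(0)$
are then trajectories of $-(u+S)$. The latter field is bounded and
log-Lipschitz, so its flow is uniquely defined, and this flow carries
$\Omega(0)$ onto $\Omega(t)$. The field is also odd, so its flow carries
$\Omega^-(0)$ onto $\Omega^-(t)$. Since $u$ is the velocity generated by
these two patches, $\theta=\chi_{\Omega(t)}+\chi_{\Omega^-(t)}$ solves
\eqref{euler}. The estimate \eqref{rate} is \eqref{dist}.
\end{proof}

{\bf Remark 3.} By \eqref{graph}, the two contours in $B_1$ converge to
$y=\pm|x|$ with error $O(\exp(-e^t))$, so right angles form at the origin
at $t=+\infty$. After dilation by $1/\epsilon$, the upper contour converges
to $y=1+|x-1|$. Up to a reflection and a dilation, this is the limit as
$\delta\to1$ of the self-similar profiles
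$|y-x|^{(1+\delta)/2}|y+x|^{(1-\delta)/2}=1$ found in \cite{den}.

\end{document}
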